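\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage[onehalfspacing]{setspace}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\q}{\boldsymbol{q}}

\title{Complexity Aversion and Cycles: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fudenberg and Mudekereza show that complexity aversion can stop an agent who fears misspecification from cycling between a risky and a safe action. We give a short, self-contained proof of their theorem, with the same assumptions and the same threshold. In place of Lanzani's characterization of limit frequencies, the proof uses the fact that an action's frequency rises only when that action is played. It also yields a stronger conclusion: the frequency of the safe action converges to one almost surely.
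\end{abstract}

\section{Introduction}

An agent whose trust in a set of models depends on their past performance may never settle on an action. A risky action exposes the flaws of the models and drives the agent to safety, where the flaws are less visible and trust recovers. \citet{lanzani25} shows that such cycles can persist. \citet{fm26}, henceforth FM, add a penalty on the entropy of worst-case beliefs. Their main result (Theorem 1) gives conditions under which a large enough penalty removes the cycles in a two-action problem: every equilibrium, and every limit frequency of play, puts all its weight on the safe action.

FM's proof has a static part and a dynamic part. The static part solves for the worst-case belief, derives a differential inequality for the value of the risky action relative to the safe one, and integrates it through several cases. The dynamic part needs the fact that limit frequencies are equilibria. For this, FM refer to the proof of \citet[Theorem 3]{lanzani25} and check that it carries over to their criterion. Some dynamic argument is unavoidable, because the assumptions control preferences only on an interval containing the \emph{equilibrium} levels of concern, and the agent's actual concern can lie outside it.

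We show that with two actions the dynamic argument is elementary. Consider the largest frequency of the risky action at which that action is optimal for some best-fitting belief. This frequency is an equilibrium, by the intermediate value theorem. It also bounds the risky action's long-run frequency, because an experienced agent who is noticeably above it plays safe. The static part is then a single application of the mean value theorem: a risky action that is optimal at a high penalty must have had a large advantage at the baseline penalty.

The proof uses no result of FM or Lanzani, no formula for the worst-case belief, and no stochastic approximation. Its only probabilistic input is the strong law for bounded martingale differences. It also proves that action frequencies converge, whereas FM's theorem identifies their only possible limit.

\subsection{Related Work}

\paragraph{Robust control and complexity.}
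The model, the assumptions, and the threshold are FM's. Their criterion extends those of \citet{hansen01} and \citet{lanzani25}. Our static argument rests on FM's differential inequality, which we derive by the standard envelope argument that they use in their online appendix. The only change on the static side is that a continuation argument replaces their case analysis. The main simplification is Proposition \ref{prop:bound}, which takes the place of Lanzani's theorem. Unlike that theorem, it is specific to two actions.

\paragraph{Misspecified learning.}
The concentration of posteriors on best-fitting models goes back to \citet{berk66}. \citet{ep16} extend it to endogenous data, and \citet{epy21} to action frequencies that need not converge. \citet{lanzani25} identifies the limit of the misspecification concern. Step 2 of the proof of Proposition \ref{prop:bound} reproves the finite case of these facts.

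\paragraph{Convergence and bounds.}
The closest result to Proposition \ref{prop:bound} is due to \citet{lo24}. For a myopic expected-utility maximizer with two actions and generic models, they prove that action frequencies converge to a Berk--Nash equilibrium, using the differential inclusion of \citet{epy21}. We prove only a bound, but allow an endogenous concern for misspecification and need neither genericity nor a continuous-time limit. \citet{ep25} also restrict long-run play by passing to subsequences rather than solving the dynamics, and in a monotone application they bound it by the extremal equilibria.

\section{Static Environment}\label{sec:static}

This section recalls FM's criterion and records the two properties of it that we use.

\subsection{Primitives}

The actions are $A=\{r,s\}$, called \emph{risky} and \emph{safe}. Outcomes lie in a finite set $Y$, and payoffs are given by $u:A\times Y\to\R$. The agent has a finite set $Q\subset\Delta(Y)^A$ of structured models $\q=(q_r,q_s)$. We write $R(p\Vert q)=\sum_y p(y)\log(p(y)/q(y))$ for relative entropy and $H(p)=-\sum_y p(y)\log p(y)$ for Shannon entropy, with $0\log0=0$. As in FM, the following is maintained throughout.

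\begin{assumption}[Full support]\label{ass:support}
Every $q_a$, with $\q\in Q$ and $a\in A$, has full support on $Y$.
\end{assumption}

\subsection{Robust criterion with complexity aversion}

At misspecification concern $\lambda>0$ and complexity aversion $\bar\mu\ge0$, the value of action $a$ under model $\q$ is
\begin{equation}\label{eq:value}
v_a(\lambda,\bar\mu,\q):=\min_{p\in\Delta(Y)}\Big\{\E_p[u(a,y)]+\frac1\lambda R(p\Vert q_a)+\bar\mu\lambda H(p)\Big\}.
\end{equation}
At $\lambda=0$ the agent maximizes expected utility, as in FM, so $v_a(0,\bar\mu,\q):=\E_{q_a}[u(a,y)]$. Under a belief $\pi\in\Delta(Q)$, the advantage of the risky action is
\[
G(\lambda,\bar\mu,\pi):=\sum_{\q\in Q}\pi(\q)\big[v_r(\lambda,\bar\mu,\q)-v_s(\lambda,\bar\mu,\q)\big],
\]
which FM denote by $\Delta$. Thus $r$ is a \emph{best reply} when $G\ge0$, and $s$ is one when $G\le0$. When the minimizers in \eqref{eq:value} are unique, $H_a(\lambda,\bar\mu,\pi)$ denotes the $\pi$-average of their entropies.

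\begin{lemma}\label{lem:static}
The criterion has the following properties.
\begin{enumerate}
\item[\textnormal{(i)}] For each $\bar\mu\ge0$, $G$ is continuous in $(\lambda,\pi)\in[0,\infty)\times\Delta(Q)$.
\item[\textnormal{(ii)}] For $\lambda>0$ and $0\le\bar\mu<1/\lambda^2$, the minimizer in \eqref{eq:value} is unique and $\partial G/\partial\bar\mu=\lambda(H_r-H_s)$.
\end{enumerate}
\end{lemma}

Part (i) is used to study learning, and part (ii) to compare levels of complexity aversion.

\section{Dynamic Environment and Long-Run Behavior}\label{sec:dynamic}

We first bound long-run play at an arbitrary $\bar\mu\ge0$, and then show that the bound is zero when $\bar\mu$ exceeds FM's threshold.

\subsection{Dynamic environment}

In each period $t\ge1$ the agent chooses $a_t$ and observes an outcome $y_t$ whose conditional distribution is $p^\star_{a_t}\in\Delta(Y)$. Let $\alpha_t\in\Delta(A)$ be the empirical distribution of $a_1,\dots,a_t$, and put $x_t:=\alpha_t(r)$. The likelihood of $\boldsymbol p\in\Delta(Y)^A$ is $L_t(\boldsymbol p):=\prod_{k\le t}p_{a_k}(y_k)$. Given a full-support prior $\pi_0$ and a constant $c>0$, the posterior and the concern after $t$ periods are
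\begin{equation}\label{eq:update}
\pi_t(\q)\propto\pi_0(\q)L_t(\q),
\qquad
\lambda_t:=\frac1{ct}\log\frac{\max_{\boldsymbol p\in\Delta(Y)^A}L_t(\boldsymbol p)}{\max_{\q\in Q}L_t(\q)}.
\end{equation}

\begin{definition}[Optimal policies and limit frequencies]
A policy, which maps histories to actions, is \emph{$\bar\mu$-optimal} if $a_{t+1}$ is a best reply at $(\lambda_t,\bar\mu,\pi_t)$ for all $t\ge1$. A mixed action $\alpha$ is a \emph{$\Lambda$-limit frequency} of the policy if, for each $\varepsilon>0$, the event $\{\limsup_t\|\alpha_t-\alpha\|_1\le\varepsilon\}$ has positive probability.
\end{definition}

Since \eqref{eq:value} makes sense at every level of concern, we do not need FM's Assumption 2, which restricts the path of $\lambda_t$.

\subsection{Mixed $c$-robust equilibria}

Identify a mixed action with its weight $x\in[0,1]$ on $r$, and let
\[
D(\q;x):=xR(p^\star_r\Vert q_r)+(1-x)R(p^\star_s\Vert q_s),
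\qquad
\tau(x):=\frac1c\min_{\q\in Q}D(\q;x).
\]
The beliefs supported on the minimizers of $D(\cdot\,;x)$ form the set
\[
B(x):=\Big\{\eta\in\Delta(Q):\sum_{\q\in Q}\eta(\q)D(\q;x)=c\,\tau(x)\Big\}.
\]
This set is nonempty and convex. Because $D$ and $\tau$ are continuous, the graph of $B$ is compact.

\begin{definition}[Mixed $c$-robust equilibrium]
A \emph{mixed $c$-robust equilibrium} is a triple $(x,\eta,\tau(x))$ such that $\eta\in B(x)$ and each action with positive weight under $x$ is a best reply at $(\tau(x),\bar\mu,\eta)$. We call $x$ an \emph{equilibrium weight}.
\end{definition}

\begin{proposition}[The largest equilibrium bounds play]\label{prop:bound}
For every $\bar\mu\ge0$ there is a largest equilibrium weight $\bar x$, and under every $\bar\mu$-optimal policy $\limsup_t x_t\le\bar x$ almost surely.
\end{proposition}

The proof uses only that $G$ is continuous in $(\lambda,\pi)$ and affine in $\pi$. Exchanging the two actions therefore gives the matching lower bound. In particular, if the equilibrium weight is unique, then $x_t$ converges to it almost surely, even if it is interior and the agent keeps switching.

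\subsection{Complexity aversion and elimination of cycles}

The next two conditions are FM's Assumptions 4 and 5.

\begin{assumption}[Equilibrium range of $\lambda$]\label{ass:range}
There are $0<\underline\lambda\le\bar\lambda<\infty$ such that, whenever $0\le\bar\mu<1/\bar\lambda^2$, each equilibrium weight $x>0$ has $\tau(x)\in[\underline\lambda,\bar\lambda]$.
\end{assumption}

\begin{assumption}[Uniform entropy gap]\label{ass:gap}
There are $\bar\mu_0\ge0$ and $H^\ast>0$ such that
\[
G(\lambda,\bar\mu,\pi)\ge0\quad\Longrightarrow\quad H_s(\lambda,\bar\mu,\pi)-H_r(\lambda,\bar\mu,\pi)\ge H^\ast
\]
whenever $\lambda\in[\underline\lambda,\bar\lambda]$, $\bar\mu_0\le\bar\mu<1/\lambda^2$, and $\pi\in\Delta(Q)$.
\end{assumption}

Let $K_0$ be the maximum of $\max\{G(\lambda,\bar\mu_0,\pi),0\}$ over $[\underline\lambda,\bar\lambda]\times\Delta(Q)$, and define
\[
\bar\mu^\dagger:=\bar\mu_0+\frac{K_0}{\underline\lambda H^\ast}.
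\]

\begin{theorem}[Complexity aversion eliminates cycles]\label{thm:main}
Suppose Assumptions \ref{ass:support}--\ref{ass:gap} hold and $\bar\mu^\dagger<\bar\mu<1/\bar\lambda^2$. Then:
\begin{enumerate}
\item[\textnormal{(i)}] Every mixed $c$-robust equilibrium puts weight one on $s$.
\item[\textnormal{(ii)}] Under every $\bar\mu$-optimal policy, $\alpha_t(s)\to1$ almost surely. Hence the pure action $s$ is the policy's unique $\Lambda$-limit frequency.
\end{enumerate}
\end{theorem}

FM's Theorem 1 asserts that, for some $\bar\mu^\ast>0$ and all $\bar\mu\in[\bar\mu^\ast,1/\bar\lambda^2)$, every equilibrium and every $\Lambda$-limit frequency is safe. Theorem \ref{thm:main} gives this for any $\bar\mu^\ast>\bar\mu^\dagger$, which is the threshold obtained in their proof. It also gives their Corollary 1: if $K_0<\underline\lambda H^\ast(1/\bar\lambda^2-\bar\mu_0)$, then $\bar\mu^\dagger<1/\bar\lambda^2$, so $\bar\mu^\ast$ can be taken in $(\bar\mu_0,1/\bar\lambda^2)$ and the conclusion is not vacuous. Appendix \ref{app:general} shows that the same proof covers their extension to other complexity functionals.

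\section{Conclusion}

With two actions, the largest equilibrium weight on an action bounds its long-run frequency. Any condition that removes the risky action from all equilibria therefore drives its frequency to zero, and FM's entropy gap supplies one such condition. The argument relies on frequencies lying in an interval, and we make no claim about larger action sets.

\appendix

\section{Appendix: Proofs from Section \ref{sec:static}}

\subsection{Proof of Lemma \ref{lem:static}}

Since $Q$ is finite, it suffices to study $v_a$ for fixed $a$ and $\q$.

\paragraph{Part (i).}
On $\lambda>0$, $v_a$ is the minimum of a jointly continuous function over a compact set, so it is continuous. As $\lambda\downarrow0$, comparing a minimizer $p_\lambda$ with $q_a$ gives
\[
\E_{p_\lambda}[u(a,y)]+\frac1\lambda R(p_\lambda\Vert q_a)+O(\lambda)=v_a\le\E_{q_a}[u(a,y)]+O(\lambda).
\]
Thus $R(p_\lambda\Vert q_a)=O(\lambda)$, so $p_\lambda\to q_a$. Since $R\ge0$, the display then gives $v_a\to\E_{q_a}[u(a,y)]$.

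\paragraph{Part (ii).}
Fix $\lambda>0$ and write $v(z):=v_a(\lambda,z,\q)$ for $0\le z<1/\lambda^2$. The objective is an affine function of $p$ minus $(1/\lambda-z\lambda)H(p)$, so it is strictly convex. Its minimizer $p_z$ is therefore unique, and hence continuous in $z$ by compactness. Using each of $p_z,p_{z'}$ in the other's problem gives
\[
\lambda(z'-z)H(p_{z'})\le v(z')-v(z)\le\lambda(z'-z)H(p_z).
\]
Dividing by $z'-z$ and letting $z'\to z$ yields $v'(z)=\lambda H(p_z)$, one-sided at $z=0$. \qed

\section{Appendix: Proofs from Section \ref{sec:dynamic}}\label{app:dynamic}

\subsection{Proof of Proposition \ref{prop:bound}}

\paragraph{Step 1: The largest equilibrium.}
Let $X_a$ be the set of $x\in[0,1]$ such that $a$ is a best reply at $(\tau(x),\bar\mu,\eta)$ for some $\eta\in B(x)$. The sets $X_r$ and $X_s$ cover $[0,1]$. Each is compact, since by Lemma \ref{lem:static}(i) it is the projection of a closed subset of the graph of $B$. Put
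\[
\bar x:=\max\big(X_r\cup\{0\}\big).
\]
If $\bar x>0$, then $\bar x\in X_r$. If $\bar x<1$, then $(\bar x,1]\subset X_s$, so $\bar x\in X_s$. This shows that $\bar x$ is an equilibrium weight if it equals $0$ or $1$. Otherwise $G(\tau(\bar x),\bar\mu,\cdot)$ takes both a nonnegative and a nonpositive value on the convex set $B(\bar x)$, so it has a zero there, and $\bar x$ is again an equilibrium weight. It is the largest one because every positive equilibrium weight lies in $X_r$.

\paragraph{Step 2: Beliefs and concern along subsequences.}
We claim that, almost surely, along every subsequence of dates,
\begin{equation}\label{eq:limits}
(x_t,\pi_t)\to(x,\eta)\quad\Longrightarrow\quad\lambda_t\to\tau(x)\ \text{ and }\ \eta\in B(x).
\end{equation}
Let $\rho_t\in\Delta(A\times Y)$ be the empirical distribution of $(a_k,y_k)_{k\le t}$. For each $(a,y)$, the variables $\mathbf 1\{a_k=a\}(\mathbf 1\{y_k=y\}-p^\star_a(y))$ are uniformly bounded martingale differences. Averages of such variables tend to zero almost surely, so outside a single null set
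\[
\rho_t(a,y)-\alpha_t(a)p^\star_a(y)\to0\qquad\text{for all }(a,y).
\]
Fix a path outside this set. The likelihood is maximized by the empirical conditional distributions, so
\[
D_t(\q):=\frac1t\log\frac{\max_{\boldsymbol p}L_t(\boldsymbol p)}{L_t(\q)}
=H(\alpha_t)-H(\rho_t)-\sum_{a,y}\rho_t(a,y)\log q_a(y).
\]
The right side is a continuous function of $\rho_t$. Along a subsequence as in \eqref{eq:limits}, $\rho_t$ tends to $(xp^\star_r,(1-x)p^\star_s)$, where this function equals $D(\q;x)$. By \eqref{eq:update},
\[
\lambda_t=\frac1c\min_{\q\in Q}D_t(\q)
\qquad\text{and}\qquad
\pi_t(\q)\propto\pi_0(\q)e^{-tD_t(\q)}.
\]
Hence $\lambda_t\to\tau(x)$, and $\pi_t(\q)\to0$ unless $\q$ minimizes $D(\cdot\,;x)$. This proves \eqref{eq:limits}.

\paragraph{Step 3: The most recent risky choice.}
Fix a path on which \eqref{eq:limits} holds, and let $T:=\{t\ge1:a_{t+1}=r\}$. If $T$ is finite, then $x_t\to0\le\bar x$. Suppose $T$ is infinite. Optimality gives $G(\lambda_t,\bar\mu,\pi_t)\ge0$ for $t\in T$. By \eqref{eq:limits} and continuity, every limit point $(x,\eta)$ of $(x_t,\pi_t)_{t\in T}$ has $x\in X_r$. By compactness, $\limsup_{t\in T}x_t\le\bar x$.

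For $n>\min T$, let $t(n)$ be the largest element of $T$ smaller than $n$. The agent plays $r$ exactly once in periods $t(n)+1,\dots,n$, so
\[
x_n=\frac{t(n)\,x_{t(n)}+1}{n}\le x_{t(n)}+\frac1n.
\]
Since $t(n)\to\infty$, we conclude that $\limsup_n x_n\le\bar x$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Part (i).}
Suppose $(x,\eta,\tau(x))$ is an equilibrium with $x>0$, and let $f(z):=G(\tau(x),z,\eta)$ for $z\in[\bar\mu_0,\bar\mu]$. Then $f(\bar\mu)\ge0$. Assumption \ref{ass:range} gives $\tau(x)\in[\underline\lambda,\bar\lambda]$, so by Lemma \ref{lem:static}(ii) and Assumption \ref{ass:gap}, $f$ is differentiable and
\[
f(z)\ge0\quad\Longrightarrow\quad f'(z)\le-\underline\lambda H^\ast.
\]
Let $b$ be the smallest point of $[\bar\mu_0,\bar\mu]$ such that $f\ge0$ on $[b,\bar\mu]$. Then $b=\bar\mu_0$, since otherwise $f(b)\ge0$ and $f'(b)<0$ would make $f$ positive just to the left of $b$. The mean value theorem now gives
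\[
K_0\ge f(\bar\mu_0)\ge f(\bar\mu)+\underline\lambda H^\ast(\bar\mu-\bar\mu_0)\ge\underline\lambda H^\ast(\bar\mu-\bar\mu_0),
\]
which contradicts $\bar\mu>\bar\mu^\dagger$.

\paragraph{Part (ii).}
By part (i), $\bar x=0$, so Proposition \ref{prop:bound} gives $x_t\to0$ almost surely. For any $\alpha\in\Delta(A)$ we then have $\|\alpha_t-\alpha\|_1\to2\alpha(r)$ almost surely. Thus $\alpha$ is a $\Lambda$-limit frequency if and only if $\alpha(r)=0$. \qed

\section{Appendix: General complexity functionals}\label{app:general}

FM's Theorem 3, in their online appendix, replaces $H$ in \eqref{eq:value} and in Assumption \ref{ass:gap} by $M(p)=\sum_yW(p(y))$. Here $W$ is continuous and strictly concave on $[0,1]$ and twice continuously differentiable on $(0,1]$, with $W(0)=0$ and $C_W:=\sup_{0<w\le1}(-wW''(w))<\infty$. The upper bounds $1/\lambda^2$ and $1/\bar\lambda^2$ on $\bar\mu$ are divided by $C_W$ throughout.

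The proof of Lemma \ref{lem:static} needs only that the complexity functional is continuous and, in part (ii), that the objective is strictly convex. The latter holds for $\bar\mu\lambda^2C_W<1$, because
\[
\frac{d^2}{dw^2}\Big(\frac{w\log w}{\lambda}+\bar\mu\lambda W(w)\Big)\ge\frac{1-\bar\mu\lambda^2C_W}{\lambda w}>0.
\]
Appendix \ref{app:dynamic} uses the criterion only through Lemma \ref{lem:static} and the fact that $G$ is affine in $\pi$; the entropies in Step 2 come from the likelihood and are unchanged. Hence Theorem \ref{thm:main}, including almost sure convergence, holds for $M$ as well.

\end{document}
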